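\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oo}{\otimes}
\newcommand{\F}{{\cal F}}
\newcommand{\U}{{\cal U}}
\newcommand{\A}{{\cal A}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theor}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Twists in closed form for solvable and\\[4pt]
generalized jordanian $r$-matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every skew-symmetric solution of the classical Yang-Baxter equation with a
solvable complex carrier is quantized by a finite product of exponentials
with elementary exponents. The construction works for all carriers with a
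flag of ideals whose factors are paired by the symplectic form. The twist of
Kulish, Lyakhovsky and Mudrov is the split case with one pair. A product
formula is also found for the algebras $gl(nd)\ltimes{\rm Mat}_{nd\times d}$.
In particular, for every $N$ the generalized jordanian (rational
Cremmer-Gervais) $r$-matrix of $sl(N)$ is quantized by an explicit product
of $N(N-1)/2$ factors of extended jordanian type.
\end{abstract}

\section{Introduction}

A skew-symmetric solution $r$ of the classical Yang-Baxter equation is
nondegenerate on a Lie subalgebra $\bL$, its carrier, and the inverse form
$\omega$ is a 2-cocycle on $\bL$. Drinfeld \cite{D} proved that $r$ is always
quantized by a twist $\F\in\U(\bL)^{\oo2}[[\xi]]$. His construction, like the
later one in \cite{ESW}, yields $\F$ order by order. Finite expressions such
as the jordanian twist $\exp(H\oo\ln(1+\xi X))$ \cite{GGS,O} are known only
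for special carriers.

The basic general result of this kind is Theorem 1 of Kulish, Lyakhovsky and
Mudrov \cite{KLM}. Suppose that $\bL$ is the semidirect sum of a Lagrangian
subalgebra with basis $H_\mu$ and an abelian Lagrangian ideal with dual basis
$X^\mu$. Then
\begin{equation}\label{klm}
\F=\exp\bigl(H_\mu\oo\psi^\mu(\xi X)\bigr)
\end{equation}
is a twist, where $\psi$ is the inverse of a group 1-cocycle. Such twists can
be composed when the first leaves a suitable subalgebra for the second. This
gives the chains for classical Lie algebras \cite{KLO,LSK} and the almost
abelian twists \cite{vT}. Nonsplit abelian extensions are treated, in the
setting of locally compact groups, in \cite{BGNT1}. A Lagrangian ideal,
however, need not exist even when $\bL$ is nilpotent \cite{BC}. The recent
study of solvable groups in \cite{Ge} relies on universal quantization
formulas outside particular families.

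The best known $r$-matrix with a nonsolvable carrier is the generalized
jordanian $r$-matrix of $sl(N)$ \cite{GG}, carried by a maximal parabolic
subalgebra. It was quantized in the vector representation in \cite{EH}.
Closed twists were found for $N=3$ \cite{LS} and $N=4$ \cite{S}; twists for
some other parabolic carriers are given in \cite{L}. For all $N$, Kalmykov
\cite{K} obtained the twist from Whittaker vectors, which he computes with a
projector built from quantum minors. Unitary dual cocycles for the affine
group and related groups are constructed in \cite{BGNT2} by a Kohn-Nirenberg
quantization.

We prove two results. The first (Theorem \ref{th1}) is a product formula for
the generalized jordanian twist for every $N$:
\begin{equation}\label{main}
\begin{gathered}
\F=\F^{(N-2)}\cdots\F^{(1)}\F^{(0)},\qquad
\F^{(t)}=\Phi_{1,t}\,\Phi_{2,t}\cdots\Phi_{N-1-t,t},\\
\Phi_{m,t}=\exp\Bigl(\xi\sum_{j<m}E_{mj}\oo E_{j+t,m+t+1}\Bigr)
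\exp\bigl((H_m+t+1-m)\oo\sigma_{m+t}\bigr).
\end{gathered}
\end{equation}
Here $H_m=E_{mm}-\frac1N\sum_jE_{jj}$ and $\sigma_i=\ln(1+\xi E_{i,i+1})$.
We prove it in a block form, which covers
$gl(nd)\ltimes{\rm Mat}_{nd\times d}$.

The second (Theorem \ref{th2}) extends (\ref{klm}) to a class of carriers
that need have neither a Lagrangian ideal nor a splitting. The class contains
every solvable carrier. So every skew $r$-matrix supported in a Borel
subalgebra, and every unimodular one, has a twist in closed form. We do not
obtain such a twist for all nonsolvable carriers.

In Sec.2 we define ``closed form'' and derive twists from invariant vectors.
Formula (\ref{main}) is proved in Sec.3. Flags of ideals are treated in Sec.4.
The remaining problem is described in the Conclusion.

\section{Twists and invariant vectors}

The ground field is $\C$, the algebra $\bL$ is finite dimensional, and
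$\U=\U(\bL)$ has coproduct $\Delta$ and counit $\epsilon$. Repeated indices
$\mu,\nu$ are summed. The sign of $\omega$ is fixed by
$$
r=X^\mu\oo H_\mu-H_\mu\oo X^\mu
$$
for a basis with $\omega(X^\mu,H_\nu)=\delta^\mu_\nu$ and
$\omega(X^\mu,X^\nu)=\omega(H_\mu,H_\nu)=0$. A twist is an element
$\F\in1+\xi\,\U^{\oo2}[[\xi]]$ such that
\begin{equation}\label{TE}
\F_{12}(\Delta\oo\id)(\F)=\F_{23}(\id\oo\Delta)(\F),\qquad
(\epsilon\oo\id)\F=(\id\oo\epsilon)\F=1 .
\end{equation}
It quantizes $r$ if $\F_{21}\F^{-1}=1+\xi r+O(\xi^2)$.

Any twist is the exponential of its logarithm, so the admissible exponents
must be specified. The {\it elementary series} form the smallest family of
formal power series in commuting variables which contains the polynomials and
the entries of the matrix exponential, and is closed under sums, products,
partial derivatives, composition, and inversion of formal maps with invertible
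linear part. The matrix logarithm and the map $\psi$ in (\ref{klm}) are
elementary. By Ado's theorem, so is the Campbell-Hausdorff law of a finite
dimensional Lie algebra.

The {\it elementary elements} form the smallest linear subspace of
$\xi\,\U^{\oo k}[[\xi]]$ with two properties:
\begin{itemize}
\item it contains $\xi$, and $\xi x$ for $x\in\bL$ placed in any tensor factor;
\item together with pairwise commuting $u_1,\dots,u_l$ it contains
$f(u_1,\dots,u_l)$, for each elementary series $f$ with $f(0)=0$.
\end{itemize}
A {\it closed product} is a finite product of factors $\exp(u/\xi)$ with $u$
elementary and divisible by $\xi^2$. Both (\ref{klm}) and (\ref{main}) are
closed products.

We shall obtain twists by composing intertwining operators. This is the fusion
method of \cite{EV,EN}, which was applied to Whittaker vectors in \cite{K}. We
prove the version that we need.

Put $\xi=\lambda^2$. Let $\A$ be the $\C[\lambda]$-algebra with generators
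$\bar x$, linear in $x\in\bL$, and relations
$[\bar x,\bar y]=\lambda\overline{[x,y]}+\omega(x,y)$. It has a
Poincar\'e-Birkhoff-Witt (PBW) basis because $\omega$ is a cocycle. In
$\A[\lambda^{-1}]$ we write $x=\bar x/\lambda$ and $z=1/\xi$. These elements
span the central extension $\hat\bL=\bL\oplus\C z$ with bracket
$[x,y]+\omega(x,y)z$. Tensor products are completed $\lambda$-adically. The
formula
$$
\rho(x)=x\oo1+1\oo x
$$
defines a homomorphism $\rho:\A\to\U\oo\A$ with
$(\id\oo\rho)\rho=(\Delta\oo\id)\rho$.

Let $\bP$ be a Lagrangian subalgebra, and choose the basis above with
$X^\mu\in\bP$. Put $M=\A/\A\bar\bP$ and let $v\in M$ be the class of $1$. The
module $M$ is free over $\C[\lambda]$. Modulo $\lambda$ it is the polynomial
ring in the $\bar H_\mu$, on which $\bar X^\mu$ acts as
$\partial/\partial\bar H_\mu$. Fix a $\C[\lambda]$-linear functional $\eta$ on
$M$ such that $\eta(v)=1$ and, modulo $\lambda$, $\eta$ takes the constant
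term. On tensor products $\eta$ acts in the last factor.

\underline{Proposition 1.} Let $\Psi\in\U\oo M$ satisfy $\rho(\bP)\Psi=0$ and
$\eta(\Psi)=1$. Define $\Gamma:M\to\U\oo M$ by $\Gamma(av)=\rho(a)\Psi$, and put
\begin{equation}\label{J}
J=\eta\bigl((\id\oo\Gamma)\Psi\bigr).
\end{equation}
Then $\F=J_{21}^{-1}$ satisfies (\ref{TE}), and
$\F=1+\xi H_\mu\oo X^\mu+O(\lambda^3)$.

\underline{Proof.} A vector of $\U^{\oo k}\oo M$ killed by the diagonal action
of $\bP$ is determined by its image under $\eta$. Indeed, if the vector is not
zero, its lowest coefficient in $\lambda$ is killed by all
$\partial/\partial\bar H_\mu$. That coefficient is therefore a nonzero
constant, and it survives under $\eta$.

Applied to $(\id\oo\Gamma)\Psi$, this gives
$(\id\oo\Gamma)\Psi=((\Delta\oo\id)\Psi)\,J$, where $J$ multiplies
$\U^{\oo2}$ from the right. Acting by $\A$ we get
$(\id\oo\Gamma)\Gamma=((\Delta\oo\id)\Gamma)\,J$ on all of $M$. Use this to
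evaluate $(\id\oo\id\oo\Gamma)(\id\oo\Gamma)\Gamma(v)$ in the two possible
orders, and apply $\eta$. The result is
$$
(\Delta\oo\id)(J)\,J_{12}=(\id\oo\Delta)(J)\,J_{23}.
$$
Uniqueness also gives $(\epsilon\oo\id)\Psi=v$, hence
$(\epsilon\oo\id)\Gamma=\id$ and both counit conditions. So $J^{-1}$ satisfies
(\ref{TE}). Since $\Delta$ is cocommutative, so does $J_{21}^{-1}$.

The uniqueness argument modulo $\lambda^2$ gives
$\Psi=1\oo v-\lambda X^\mu\oo\bar H_\mu v+O(\lambda^2)$. The map
$D=\eta\Gamma-\eta$ is divisible by $\lambda$, and it satisfies $D(v)=0$ and
$D(\bar H_\mu v)=\lambda H_\mu+O(\lambda^2)$. Hence
$J-1=(\id\oo D)\Psi=-\xi X^\mu\oo H_\mu+O(\lambda^3)$. $\bullet$

\section{Generalized jordanian twists}

Fix $n,d\ge1$ and put $N=n+1$. Let
$\bL=gl(nd)\ltimes{\rm Mat}_{nd\times d}$ be the algebra of matrices in
$gl(Nd)$ whose last $d$ rows vanish. We arrange the matrix units in
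$d\times d$ arrays $E_{ij}$, where $(E_{ij})_{\alpha\gamma}$ is the unit in
position $(\alpha,\gamma)$ of the block $(i,j)$. For two arrays put
$\tr(A\oo B)=\sum A_{\alpha\gamma}\oo B_{\gamma\alpha}$.

Define $f\in\bL^*$ by $f(E_{ij})=\delta_{j,i+1}1$, and let
$\omega(x,y)=-f([x,y])$. The entries of the $E_{ij}$ with $i<j$ span an
isotropic subalgebra $\bP$. Those of the $E_{mj}$ with $j\le m\le n$ span a
complementary isotropic subalgebra $\bQ$ of the same dimension. A telescoping
sum shows that the elements $\sum_{t=0}^{n-m}(E_{j+t,m+t+1})_{\gamma\alpha}$
form the basis of $\bP$ dual to the $(E_{mj})_{\alpha\gamma}$. Thus $\omega$
is nondegenerate and
\begin{equation}\label{rcg}
r=\sum_{1\le j\le m\le n}\ \sum_{t=0}^{n-m}
\tr\bigl(E_{j+t,m+t+1}\oo E_{mj}-E_{mj}\oo E_{j+t,m+t+1}\bigr).
\end{equation}
The entries of $E_{i,i+1}$ commute, so the matrix
$\sigma_i=\ln(1+\xi E_{i,i+1})$ has elementary entries.

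\begin{theor}\label{th1}
For $m\ge1$, $t\ge0$ and $m+t\le n$ put
$$
\Phi_{m,t}=\exp\Bigl(\xi\sum_{j<m}\tr(E_{mj}\oo E_{j+t,m+t+1})\Bigr)
\exp\tr\bigl((E_{mm}+(t+1-m)d)\oo\sigma_{m+t}\bigr),
$$
and let $\F^{(t)}=\Phi_{1,t}\cdots\Phi_{n-t,t}$. Then
$\F=\F^{(n-1)}\cdots\F^{(0)}$ is a twist quantizing (\ref{rcg}).
\end{theor}

\underline{Proof.} We construct $\Psi$ by shifting the invariance conditions
along the diagonal until they become trivial.

{\it 1. The shifted conditions.} The entries of
$e_{ij}=E_{ij}-\delta_{j,i+1}z$, taken in $\A[\lambda^{-1}]$, obey the
commutation relations of matrix units. Set $E_{ij}=0$ for $j>N$. For a fixed
$t\ge0$ consider, in the first factor of $\U\oo\A$, the arrays
$$
y_{ij}=\delta_{j,i+1}+\xi E_{i+t,j+t},\qquad 1\le i<j .
$$
The only nonzero commutators of their entries are
\begin{equation}\label{yy}
[(y_{ij})_{\alpha\alpha'},(y_{jl})_{\gamma\gamma'}]
=\xi\,\delta_{\alpha'\gamma}(y_{il})_{\alpha\gamma'} .
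\end{equation}
Let $A\circ B$ denote the matrix product $AB$ with the entries of $B$ written
to the left of those of $A$. Then
\begin{equation}\label{circ}
y_{ij}\circ y_{jl}=y_{ij}y_{jl}-\xi d\,y_{il}.
\end{equation}
Let $I(t)$ be the left ideal generated by the entries of $\xi e_{il}+y_{il}$,
$i<l\le N$. The ideal $I(0)$ is generated by $\xi\rho(\bP)$, and $I(n)$ kills
$1\oo v$.

We interpolate between $I(t)$ and $I(t+1)$. For $1\le k\le N$ put
$$
a^k_{ij}=-\xi\bigl(e_{ij}+(t+2-k)d\,\delta_{ij}\bigr),
$$
omitting $k$ when it is irrelevant. Let $I_k$ be the left ideal generated by
the entries of the following arrays, $1\le i<l\le N$:
$$
g^k_{il}=\begin{cases}
a_{il}-y_{il},& l<k,\\
a_{il}-\sum_{j<k}a^k_{ij}\,y_{j,l+1}-y_{ik}\,y_{k,l+1},& i<k\le l,\\
a_{il}-y_{i+1,l+1},& k\le i .
\end{cases}
$$
Then $I_1=I(t+1)$. Also $I_N=I(t)$, because $y_{j,N+1}=\delta_{jN}$.

{\it 2. One conjugation.} Let $1\le m\le n$, $k=m+1$, and $u_j=y_{jk}$ for
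$j\le m$. All entries of the $u_j$ commute. Put
$$
s=s_{m,t}=\exp\bigl(\xi^{-1}\tr(a^k_{mm}\ln u_m)\bigr)
\exp\Bigl(\xi^{-1}\sum_{j<m}\tr(a_{mj}u_j)\Bigr),
$$
and write $Z^s=s^{-1}Zs$. We claim that
\begin{equation}\label{claim}
(I_{m+1})^s\subset I_m .
\end{equation}

Let $a=(a^k_{ij})_{i,j\le m}$. Let $S$ be the identity matrix of $m\times m$
blocks with its last block column replaced by $u=(u_1,\dots,u_m)$. The map
$T\mapsto\xi^{-1}\tr(Ta)$ is a Lie algebra homomorphism, and $s$ is the image
of $S$ under the corresponding homomorphism of formal groups. Consequently
$$
a^s=SaS^{-1},\qquad (a_{\bullet l})^s=Sa_{\bullet l}\quad(l>m),
$$
where $a_{\bullet l}$ is the column $(a_{il})_{i\le m}$. Moreover, if $Z$ lies
in the first factor and the entries of $[Z,S]$ commute with those of $S$, then
$Z^s=Z+\xi^{-1}\tr(aS^{-1}[Z,S])$. With (\ref{yy}) this gives
\begin{equation}\label{ys}
\begin{aligned}
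(y_{il})^s&=y_{il}+u_i\,(aS^{-1})_{ml}&&(i<l\le m),\\
(y_{k,l+1})^s&=y_{k,l+1}-(aS^{-1}w)_m&&(l>m).
\end{aligned}
\end{equation}
Here $w$ is the column with blocks $w_j=y_{j,l+1}$, $j\le m$. Its entries
commute with $s$. Note also that
$$
(aS^{-1})_{ij}=a^k_{ij}\quad(j<m),\qquad
(aS^{-1})_{im}=\Bigl(a^k_{im}-\sum_{j<m}a^k_{ij}u_j\Bigr)u_m^{-1}.
$$
We now check the three kinds of generators of $I_k$.

Let $i<l\le m$. By (\ref{ys}), $(g^k_{il})^s=(aS^{-1})_{il}-y_{il}$. For $l<m$
this is $g^m_{il}$. For $l=m$ call it $D_i$. Since
$a^m_{ij}=a^k_{ij}-\xi d\,\delta_{ij}$, relation (\ref{circ}) gives
$D_i\circ u_m=g^m_{im}$. So the entries of $D_i=g^m_{im}\circ u_m^{-1}$ lie in
$I_m$.

Let $i\le m<l$. The column $G=(g^k_{il})_{i\le m}$ equals
$a_{\bullet l}-aw-u\,y_{k,l+1}$. By (\ref{ys}), $G^s=SG'$, where
$G'_m=a_{ml}-y_{k,l+1}=g^m_{ml}$ and, for $i<m$,
$$
G'_i=a_{il}-(aS^{-1}w)_i
=a_{il}-\sum_{j<m}a^k_{ij}w_j-(D_i+y_{im})\circ w_m
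=g^m_{il}-D_i\circ w_m .
$$
The last equality uses (\ref{circ}) again. So the entries of $G^s$ lie in
$I_m$.

Let $i>m$. Then $g^k_{il}=g^m_{il}$, and its entries commute with $s$. This
proves (\ref{claim}).

By (\ref{claim}), $s_{n,t}\cdots s_{1,t}$ takes vectors killed by $I(t+1)$ to
vectors killed by $I(t)$. Also $s_{m,t}=1$ for $m+t>n$. Therefore
$$
\Psi={\cal S}\,(1\oo v),\qquad
{\cal S}=(s_{n,0}\cdots s_{1,0})(s_{n-1,1}\cdots s_{1,1})\cdots(s_{1,n-1}),
$$
satisfies $\rho(\bP)\Psi=0$.

{\it 3. Normalization.} As $\bQ$ is an isotropic subalgebra, the subalgebra of
$\A$ generated by $\bar\bQ$ has a character $\epsilon$ vanishing on $\bar\bQ$.
The module $M$ is free over this subalgebra with generator $v$. Define
$\eta(av)=\epsilon(a)$. The second factor of ${\cal S}$ lies in the same
subalgebra, so $\eta(\Psi)=(\id\oo\epsilon){\cal S}$. This is the ordered
product of the elements $\exp(c\,d\tr\sigma_{m+t})$ with $c=m-1-t$.

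The elements $\tr\sigma_i$ and $\tr\sigma_j$ commute when $|i-j|\ge2$. If
$(m,t)$ precedes $(m',t')$ in ${\cal S}$ and $c\le c'$, then $t<t'$ and
$m'+t'\ge m+t+2$. We may therefore sort the product by decreasing $c$. The
factors with a given $c$ commute, and their indices $m+t$ are the numbers
$|c|+1,|c|+3,\dots$ not exceeding $n$. Hence the groups of factors for $c$ and
$-c$ are mutually inverse. The product cancels from the middle outwards, and
$\eta(\Psi)=1$.

Finally,
$(\id\oo\Gamma)\Psi=(\id\oo\rho)({\cal S})\,{\cal S}_{23}(1\oo1\oo v)$. So $J$
is ${\cal S}$ with each $e_{mj}$ replaced by $E_{mj}\in\U$. Under this
replacement $(s_{m,t})_{21}^{-1}=\Phi_{m,t}$, and Proposition 1 completes the
proof. $\bullet$

\underline{Note.} For $d=1$ the map $x\mapsto x-\frac1N\tr x$ identifies $\bL$
with a maximal parabolic subalgebra of $sl(N)$. It takes (\ref{rcg}) to the
$r$-matrix of \cite{GG}, up to normalization, and $\F$ to (\ref{main}). In
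this case the underlying fusion of Whittaker vectors is of the kind studied in
\cite{K}; the new point is the factorization. Its shape resembles the product
of shifted $R$-matrices in \cite{ESS}.

\section{Flags of ideals and twisting}

A {\it paired flag} in $(\bL,\omega)$ is a decomposition
$\bL=\bigoplus_{i\in I}V_i$ into nonzero subspaces, where $I$ is a finite set
of integers, together with an involution $i\mapsto i^*$ of $I$ without fixed
points, such that
\begin{itemize}
\item each $\bL_i=\bigoplus_{j\le i}V_j$ is an ideal of $\bL$;
\item $\omega(V_i,V_j)=0$ unless $j=i^*$.
\end{itemize}

A Lagrangian ideal and any isotropic complement form a paired flag with one
pair. A solvable $\bL$ has a paired flag consisting of lines. To see this, take
a complete flag of ideals $\bL_1\subset\bL_2\subset\cdots$, which exists by
Lie's theorem. Let $q$ be the least index with $\omega(\bL_1,\bL_q)\ne0$. Put
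$V_1=\bL_1$, and let $V_q$ be a complement to $\bL_{q-1}$ in $\bL_q$. For
$i\ne1,q$ the space $\bL_i\cap(V_1+V_q)^\perp$ maps onto $\bL_i/\bL_{i-1}$. So
the choice can be repeated in the symplectic vector space $(V_1+V_q)^\perp$
with the induced flag.

\begin{theor}\label{th2}
Let $(\bL,\omega)$ have a paired flag with $m$ pairs. Let $i_1<\dots<i_m$ be
the indices with $i<i^*$, and let $H_{s\mu}$ be a basis of $V_{i_s^*}$. Then
$r$ is quantized by a twist which is a closed product
\begin{equation}\label{chain}
\F=\F_m\cdots\F_1,\qquad
\F_s=e^{\theta_{ss}/\xi}\cdots e^{\theta_{s1}/\xi}\,
\exp(H_{s\mu}\oo\psi^\mu_s).
\end{equation}
The elementary elements $\psi_s^\mu$ and $\theta_{sj}$ are obtained in $m$
steps from formulas (\ref{psi}), (\ref{chat}), (\ref{yhat}) and (\ref{ghat})
below. In particular, every skew $r$-matrix with a solvable carrier has such a
twist.
\end{theor}

The proof removes one pair at a time by symplectic reduction (see \cite{BC} for
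this operation). The coaction $\rho$ changes at each step, so we first describe
a class of homomorphisms which is stable under reduction. Throughout, $\U$
remains the enveloping algebra of the original carrier, while $\bL$, $\A$, $M$
refer to the current step.

Let $p=\min I$ and $q=p^*$. Put $\bX=V_p$ and $\bH=V_q$, with bases satisfying
$\omega(X^\mu,H_\nu)=\delta^\mu_\nu$. Let
$\bK=\bX^\perp=\bigoplus_{i\ne q}V_i$. By the cocycle identity, the orthogonal
complement of an ideal is a subalgebra, and two orthogonal ideals commute. So
$\bK$ is a subalgebra, and
\begin{equation}\label{comm}
[\bL_{q-1},\bX]=0\quad\mbox{in }\hat\bL .
\end{equation}
The reduced algebra $\bL'=\bK/\bX$ has the paired flag
$\bigoplus_{i\ne p,q}V_i$. We identify it with this subspace of $\bL$ and mark
its data by primes. The subalgebra $\A_{\bK}\subset\A$ generated by $\bar\bK$
maps onto $\A'$, with $\bX$ going to zero.

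Put $\bP=\bigoplus_{i<i^*}V_i$. It is the preimage of $\bP'$ in $\bK$, so by
induction it is a Lagrangian subalgebra. For a complete flag it is Vergne's
polarization \cite{V}. The ideal $\bX$ acts by zero on $\A_{\bK}v$, and by PBW
this subspace of $M$ is $M'$. Again by PBW, $M$ is the direct sum of the images
of $M'$ under the symmetrized monomials in the $\bar H_\mu$. Let $\pi:M\to M'$
be the projection onto the summand of degree zero. Define $\eta=\eta'\pi$
recursively; it has the properties required in Sec.2. If $c^\mu$ are commuting
elements of $\xi\,\U^{\oo k}[[\xi]]$, then
\begin{equation}\label{pi}
\pi\bigl(e^{c^\mu H_\mu}\zeta\bigr)=\zeta,\qquad \zeta\in\U^{\oo k}\oo M'.
\end{equation}

Consider a finite list $u$ of pairwise commuting elementary elements, each
labelled by an integer called its {\it height}. Let $Y=\sum t_ax_a$ be the
general element of $\bL$, where $t_a=\xi\tau_a$ and the $\tau_a$ are central
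indeterminates. The $t_a$ are counted as elementary. A {\it function} is the
value of an elementary series at $u$, and at $t$ when $t$ is present. An
$\hat\bL$-valued function is {\it triangular} if, for each $i$, its
$V_i$-component involves no member of the list of height less than $i$. It is
{\it small} if its $\bL$-component is divisible by $\xi$ and its coefficient of
$z$ is divisible by $\xi^2$. The exponential of a small function converges
$\lambda$-adically. We use two facts.
\begin{itemize}
\item[(a)] The exponentials of small triangular functions form a group.
\item[(b)] Each element of this group is a product $e^{c^\mu H_\mu}e^{g}$ of
two of its elements, with $g$ taking values in $\bK\oplus\C z$.
\end{itemize}
Indeed, the Campbell-Hausdorff law is elementary, and the factorization is the
inverse of an elementary map. Triangularity in (a) follows by passing to the
quotients $\bL/\bL_{i-1}$. The same argument applies in (b) for $i\le q$,
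because then $\bL_{i-1}\subset\bK$ and the factorization in the quotient is
unique. For $i>q$ the factor $e^{c^\mu H_\mu}$ does not affect the
$V_i$-component.

A {\it frame} for $\bL$ consists of such a list in $\U[[\xi]]$, with all
heights at least $p$, and a homomorphism $\rho:\A\to\U\oo\A$ of the form
$$
\rho(x)=b(x)+c(x),\qquad x\in\bL,
$$
subject to three conditions.
\begin{itemize}
\item[(F1)] $\xi b(x)\in\U[[\xi]]$ is elementary. The term $c(x)$ is a
triangular $\bL$-valued function, $c(x)\equiv x \pmod\xi$, and $c(x)$ is
$\bL_i$-valued for $x\in\bL_i$.
\item[(F2)] For $i\in I$, $b(\bL_i)$ commutes with all members of the list of
height at least $i$.
\item[(F3)] $e^{\rho(Y)}=B(t)\,e^{y}$, where $B(t)\in\U[\tau][[\xi]]$ is a
closed product and $y$ is a small triangular $\bL$-valued function. For each
member $u_a$ of the list, $B^{-1}u_aB$ is a function of $t$ and of members
whose height is at least that of $u_a$.
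\end{itemize}
The part of $B$ linear in $t$ is $b(Y)$. So (F3) implies that $[b(x),u_a]$ is
also a function of members whose height is at least that of $u_a$. The
coaction of Sec.2 is a frame with the empty list, $B=e^Y\oo1$ and $y=Y$.

Given a frame, write $c(X^\mu)=C^\mu_\nu X^\nu$ and $w^\mu=\xi b(X^\mu)$. For
$h\in\bH$ put
$$
\varphi^\mu(h)=\omega\Bigl(\frac{e^{\ad h}-1}{\ad h}X^\mu,\ h\Bigr),
$$
with $\ad$ taken in $\bL$. This is an elementary map whose linear part is the
identity.

\underline{Proposition 2.} The equations
\begin{equation}\label{psi}
C^\mu_\nu\,\varphi^\nu(h)=w^\mu,\qquad h=\psi^\mu H_\mu,
\end{equation}
determine commuting elementary elements $\psi^\mu$. The homomorphism
$\rho^\sharp=e^h\rho(\cdot)e^{-h}$ maps $\A_{\bK}$ into $\U\oo\A_{\bK}$ and
induces a frame $\rho'$ for $\bL'$. For $Y\in\bL'$ one has
$B'=Be^{\theta/\xi}$ with $\theta$ elementary.

\underline{Proof.} {\it 1. Enlarging the list.} Let $x\in\bL_{q-1}$. By (F2),
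$b(\bX)$ commutes with the whole list, hence with $c(x)$. By (F1) and
(\ref{comm}), $[c(x),c(X^\mu)]=0$. Therefore
$$
0=[\rho(x),\rho(X^\mu)]=[b(x),b(X^\mu)]+[b(x),C^\mu_\nu]X^\nu .
$$
By PBW all coefficients vanish. Thus
\begin{equation}\label{key}
b(\bL_{q-1})\ \mbox{ commutes with all }\ w^\mu\ \mbox{ and }\ C^\mu_\nu .
\end{equation}
In particular the $w^\mu$ commute with each other, since
$\bX\subset\bL_{q-1}$. We append the $w^\mu$ and the
$C^\mu_\nu-\delta^\mu_\nu$ to the list, with height $q$. The enlarged list is
still commutative.

The last requirement of (F3) holds for the new members. To check it, note that
on $\bX\oplus\C z$ the map $\rho$ is given by the matrix $\hat C$ with
$\hat CX^\mu=C^\mu_\nu X^\nu+w^\mu z$ and $\hat Cz=z$. From
$B^{-1}=e^ye^{-\rho(Y)}$ we get, entry by entry,
$$
B^{-1}\hat CB=e^{\ad y}\,\hat C\,e^{-\ad Y}\quad\mbox{on }\ \bX\oplus\C z .
$$
By (\ref{comm}), only the components of $y$ with index at least $q$ enter the
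right side. They involve only heights at least $q$.

{\it 2. The reduced homomorphism.} Equation (\ref{psi}) has the solution
$\psi=\varphi^{-1}(C^{-1}w)$, which is a function of the new members. So $h$ is
small and triangular. In $\hat\bL$ the coefficient of $z$ in $e^{\ad h}X^\mu$
is $-\varphi^\mu(h)$. Hence (\ref{psi}) says that
\begin{equation}\label{rX}
\rho^\sharp(X^\mu)=\tilde C^\mu_\nu X^\nu
\end{equation}
for a matrix of functions $\tilde C\equiv1\pmod\xi$. For $x\in\bK$ we have
$\rho^\sharp(x)=b(x)+\hat c(x)$, where
\begin{equation}\label{chat}
\hat c(x)=e^{\ad h}c(x)-\frac{e^{\ad h}-1}{\ad h}
\bigl([b(x),\psi^\mu]H_\mu\bigr)
\end{equation}
and $\ad$ is taken in $\hat\bL$. This is a triangular function congruent to $x$
modulo $\xi$.

As $\omega(x,X^\mu)=0$, the commutator
$[\rho^\sharp(x),\rho^\sharp(X^\mu)]=\rho^\sharp([x,X^\mu])$ is $\bX$-valued by
(\ref{rX}). Its coefficient of $z$ is
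$\tilde C^\mu_\nu\,\omega(\hat c(x),X^\nu)$, which must therefore vanish. So
$\hat c(x)$ has no $\bH$-component, and $\rho^\sharp$ maps $\A_{\bK}$ into
$\U\oo\A_{\bK}$. By (\ref{rX}) it descends to a homomorphism
$\rho':\A'\to\U\oo\A'$.

For $x\in\bL'$ write $\hat c(x)=c'(x)+\kappa(x)z$ modulo $\bX$. Then
$\rho'=b'+c'$ with $b'=b+\kappa/\xi$, and $\xi b'(x)$ is elementary. Let
$x\in\bL'_i$. If $i>q$, then $\hat c(x)-c(x)$ takes values in
$\bL_q\oplus\C z$. If $i<q$, the second term of (\ref{chat}) vanishes by
(\ref{key}). In both cases $c'(x)$ is $\bL'_i$-valued, which proves (F1).
Condition (F2) follows from the old (F2) and (\ref{key}), since $\kappa(x)$
commutes with the list and $q$ is no longer an index.

{\it 3. Exponentials.} For $Y\in\bL'$ we have
\begin{equation}\label{yhat}
e^{\rho^\sharp(Y)}=B\,e^{\hat y},\qquad
e^{\hat y}=e^{B^{-1}hB}\,e^{y}\,e^{-h}.
\end{equation}
By step 1 and (a), $\hat y$ is small and triangular. It is the logarithm of
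$B^{-1}e^{\rho^\sharp(Y)}\in\U[\tau]\oo\A_{\bK}$, so it has no
$\bH$-component. Write $\hat y=y'+\theta z$ modulo $\bX$. Then
$e^{\rho'(Y)}=B'e^{y'}$ with $B'=Be^{\theta/\xi}$. As $\theta$ commutes with
the list, $B'$ and $B$ conjugate the list in the same way. This proves (F3).

Finally we discard the members whose height is less than every remaining
index. They do not occur in $c'$, in $y'$, or in the conjugates of the other
members. $\bullet$

\underline{Proof of Theorem \ref{th2}.} Start from the coaction of Sec.2 and
apply Proposition 2 until $\bL=0$. At the last stage put $\Psi=1\oo v$, and at
each earlier stage put
$$
\Psi=e^{-h}\Psi' .
$$
By induction $\rho(\bP)\Psi=e^{-h}\rho^\sharp(\bP)\Psi'=0$, and $\eta(\Psi)=1$
by (\ref{pi}). At each stage define $\Gamma(av)=\rho(a)\Psi$. Then
$\Gamma=e^{-h}\Gamma'$ on $M'$. By Proposition 1 it remains to compute
(\ref{J}).

Consider the doubled list $u\oo1$, $1\oo u$, with the same heights. For a small
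triangular $\bL$-valued function $g$ of this list put
$$
J(g)=\eta\bigl(e^g(\id\oo\Gamma)\Psi\bigr).
$$
At the initial stage $J=J(0)$, and at the last stage $J(g)=1$.

Take $Y=t^\mu H_\mu$ in (F3), place $B$ and the coefficients of $y$ in the
second factor, and substitute $t^\mu=-\psi^\mu\oo1$. This is allowed because
the $\psi^\mu$ commute, and it makes $B$ a closed product in
$\U^{\oo2}[[\xi]]$. With $h_2=(1\oo\psi^\mu)H_\mu$ we obtain
$$
e^g(\id\oo\Gamma)\Psi=e^g\,Be^y\,e^{-h_2}(\id\oo\Gamma')\Psi'
=B\,e^{B^{-1}gB}e^ye^{-h_2}(\id\oo\Gamma')\Psi' .
$$

We claim that the three exponents on the right are small triangular functions
of the doubled enlarged list. This is clear for $h_2$. The element $B$ commutes
with $u\oo1$, and its action on $1\oo u$ is given by (F3). Since $t$ is now a
function of members of height $q$, it suffices to show that $t$ does not enter
the components of $y$ and $B^{-1}gB$ with index $i>q$.

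For $y$, note that $B^{-1}e^{\rho(Y)}$ involves only the subalgebra of $\A$
generated by $\bar\bL_q$, by (F1). So $y$ is $\bL_q$-valued. For $B^{-1}gB$,
note that a member of height greater than $q$ commutes with $\rho(\bH)$, by
(F2), and with $y$. Hence it commutes with $B$. The claim follows.

By (a) and (b) we can write
\begin{equation}\label{ghat}
e^{B^{-1}gB}\,e^y\,e^{-h_2}=e^{c^\mu H_\mu}\,e^{\hat g},\qquad
\hat g=g'+\vartheta z\ \ \mbox{modulo }\bX .
\end{equation}
Here $g'$ is a small triangular $\bL'$-valued function, and $\vartheta$ is
elementary and divisible by $\xi^2$. On $\U^{\oo2}\oo M'$ the element
$e^{\hat g}$ acts as $e^{\vartheta/\xi}e^{g'}$. Applying $\eta=\eta'\pi$ and
(\ref{pi}) gives
$$
J(g)=B\,e^{\vartheta/\xi}\,J'(g').
$$
Thus $J=B_1e^{\vartheta_1/\xi}\cdots B_me^{\vartheta_m/\xi}$. By Proposition 2,
$B_s$ is $\exp(-\psi_s^\mu\oo H_{s\mu})$ followed by $s-1$ factors of the form
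$e^{\theta/\xi}$. Inverting $J$ and exchanging its tensor factors gives
(\ref{chain}). $\bullet$

\underline{Note.} Let $m=1$ and suppose that $\bH$ is a subalgebra. Then $C=1$,
$w=\xi X$ and $g=0$, and the left side of (\ref{ghat}) lies in the formal group
of $\bH$. So $\vartheta=0$. The map $\varphi$ is the group cocycle of
\cite{KLM}, and (\ref{chain}) is exactly (\ref{klm}).

In the solvable case all the $V_i$ are lines. If $[H,X]=\alpha X$ at the
current step, the solution of (\ref{psi}) is
$$
\psi=\alpha^{-1}\ln(1+\alpha C^{-1}w),
$$
read as $C^{-1}w$ when $\alpha=0$. A unimodular symplectic Lie algebra is
solvable \cite{Chu}, so the theorem covers all unimodular $r$-matrices.

The factors $e^{\theta/\xi}$ can be seen in a small example. Let
$[e_1,e_2]=e_3$, $[e_1,e_3]=e_4$ and $\omega(e_4,e_1)=\omega(e_3,e_2)=1$, and
take the flag $e_4,e_3,e_2,e_1$. The recursion gives $\psi_1=\xi e_4$,
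$\psi_2=\xi e_3-\frac12\psi_1^2$ and
$$
\F=\exp\Bigl(-\frac1\xi\bigl(\tfrac16\psi_1^3\oo\psi_2
+\tfrac12\psi_1\oo\psi_2^2+\psi_1\psi_2\oo\psi_2\bigr)\Bigr)\,
e^{e_2\oo\psi_2}\,e^{e_1\oo\psi_1}.
$$

\section{Conclusion}

Twists in closed form, and with them the universal $R$-matrices
$\F_{21}\F^{-1}$, have been obtained for all solvable carriers, for all
carriers with a Lagrangian ideal, and for the generalized jordanian
$r$-matrices of every rank together with their block versions.

The natural complete statement is that every skew $r$-matrix is quantized by a
closed product. We have neither proved nor disproved it. Without a paired flag
the map $c$ of Sec.4 need not preserve an abelian ideal of the reduced algebra,
and the proof of (\ref{key}) then fails. In Sec.3 the terms responsible for
this cancel because of (\ref{ys}), a relation which uses matrix multiplication
and the equal size of the blocks. The next cases to examine are the remaining
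Frobenius parabolic and seaweed subalgebras of $sl(N)$.

\begin{thebibliography}{99}
\bibitem{D} V.G. Drinfeld, On constant quasiclassical solutions of the
Yang-Baxter quantum equation, Soviet Math. Dokl. 28 (1983) 667.
\bibitem{ESW} C. Esposito, J. Schnitzer, S. Waldmann, A universal construction
of universal deformation formulas, Drinfel'd twists and their positivity,
arXiv:1608.00412.
\bibitem{GGS} M. Gerstenhaber, A. Giaquinto, S.D. Schack, Quantum symmetry,
Lecture Notes in Math. 1510 (1992) 9.
\bibitem{O} O.V. Ogievetsky, Hopf structures on the Borel subalgebra of
$sl(2)$, Suppl. Rend. Circ. Mat. Palermo, Ser. II, 37 (1993) 185.
\bibitem{KLM} P.P. Kulish, V.D. Lyakhovsky, A.I. Mudrov, Extended jordanian
twists for Lie algebras, arXiv:math/9806014.
\bibitem{KLO} P.P. Kulish, V.D. Lyakhovsky, M.A. del Olmo, Chains of twists for
classical Lie algebras, arXiv:math/9908061.
\bibitem{LSK} V.D. Lyakhovsky, A. Stolin, P.P. Kulish, Chains of Frobenius
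subalgebras of $so(M)$ and the corresponding twists, arXiv:math/0010147.
\bibitem{vT} S.J. van Tongeren, Almost abelian twists and AdS/CFT,
arXiv:1610.05677.
\bibitem{BGNT1} P. Bieliavsky, V. Gayral, S. Neshveyev, L. Tuset, Quantization
of locally compact groups associated with essentially bijective 1-cocycles,
arXiv:2312.00523.
\bibitem{BC} O. Baues, V. Cort\'es, Symplectic Lie groups, Ast\'erisque 379
(2016).
\bibitem{Ge} S. Gelaki, Twisting of affine algebraic groups, III,
arXiv:2610.29948.
\bibitem{GG} M. Gerstenhaber, A. Giaquinto, Boundary solutions of the classical
Yang-Baxter equation, Lett. Math. Phys. 40 (1997) 337.
\bibitem{EH} R. Endelman, T.J. Hodges, Generalized Jordanian $R$-matrices of
Cremmer-Gervais type, Lett. Math. Phys. 52 (2000) 225.
\bibitem{LS} V.D. Lyakhovsky, M.E. Samsonov, Elementary parabolic twist,
arXiv:math/0107034.
\bibitem{S} M. Samsonov, Semi-classical twists for $sl(3)$ and $sl(4)$ boundary
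$r$-matrices of Cremmer-Gervais type, arXiv:math/0501369.
\bibitem{L} V.D. Lyakhovsky, Parabolic twists for algebras $sl(n)$,
arXiv:math/0510295.
\bibitem{K} A. Kalmykov, Yangians, mirabolic subalgebras, and Whittaker
vectors, SIGMA 21 (2025) 025, arXiv:2310.06669.
\bibitem{BGNT2} P. Bieliavsky, V. Gayral, S. Neshveyev, L. Tuset,
Kohn-Nirenberg quantization of the affine group and related examples,
arXiv:2604.08274.
\bibitem{EV} P. Etingof, A. Varchenko, Exchange dynamical quantum groups,
Commun. Math. Phys. 205 (1999) 19.
\bibitem{EN} P. Etingof, D. Nikshych, Dynamical twists in group algebras,
Int. Math. Res. Not. (2001) 679.
\bibitem{ESS} P. Etingof, T. Schedler, O. Schiffmann, Explicit quantization of
dynamical $r$-matrices for finite dimensional semisimple Lie algebras,
J. Amer. Math. Soc. 13 (2000) 595.
\bibitem{V} M. Vergne, Construction de sous-alg\`ebres subordonn\'ees \`a un
\'el\'ement du dual d'une alg\`ebre de Lie r\'esoluble, C. R. Acad. Sci. Paris
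270 (1970) 173.
\bibitem{Chu} B.-Y. Chu, Symplectic homogeneous spaces, Trans. Amer. Math. Soc.
197 (1974) 145.
\end{thebibliography}

\end{document}
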